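\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hol}{\operatorname{Hol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Identifying Bergman space functions from diagonals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hartmann and Orsoni which describes the Bergman space of a square through derivatives along the diagonals. The norm identity comes from differentiating twice the area integral over concentric squares, and the holomorphic extension is given by an explicit series.
\end{abstract}

\section{Introduction}

Sampling theorems recover the norm of a holomorphic function from its values on a small set, see \cite{Seip}. They usually apply to functions already known to lie in the space. When derivatives of all orders are given along a segment, one can hope to read off membership in the space as well. The model result is due to Aikawa, Hayashi and Saitoh \cite{AHS}, see also \cite{AHSb}. On the sector $\Sigma=\{x+iy:|y|<x\}$, with $dA=dx\,dy$, they proved that
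\begin{equation}\label{AHS}
\int_{\Sigma}|f|^2dA=\sum_{n=0}^{\infty}\frac{2^n}{(2n+1)!}\int_0^{\infty}x^{2n+1}|f^{(n)}(x)|^2dx, \tag{AHS}
\end{equation}
and that a smooth function on $(0,\infty)$ extends to the Bergman space $A^2(\Sigma)$ as soon as the series converges.

Control theory gives a reason to look for such a result on the square
$$
D=\{x+iy:|x-1/2|+|y|<1/2\}.
$$
Indeed, the study of the reachable states of the heat equation on $(0,1)$ with $L^2$ boundary controls, begun by Fattorini and Russell \cite{FR}, led to the identification of the reachable space with $A^2(D)$. This was conjectured in \cite{HKT} and proved in \cite{HO1}.

Hartmann and Orsoni \cite{HO2} recently found the counterpart of \eqref{AHS} for $D$, which involves both diagonals. Their proof, the only one we know of, applies Parseval's formula in a weighted Bergman space on each maximal disk centered on a diagonal. Integration over the centers produces four kernels. These are evaluated explicitly, and their sum is shown to equal $1$ by cutting $D$ into five regions and using an identity between angles. For the extension, they prove real analyticity, estimate the radius of convergence at almost every point, and glue the resulting disks together.

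Our proof needs no weighted spaces, no kernels, and no separate proof of real analyticity. It has three steps.
\begin{enumerate}
\item The second derivative of $\int|f|^2dA$ over a growing square is twice the same integral for $f'$, plus the values of $|f|^2$ at the four vertices.
\item Iterating this relation gives the series. The remainder tends to zero because all terms are nonnegative.
\item Data on a diagonal extend to a parallelogram by an explicit formula, and four such parallelograms cover the square.
\end{enumerate}

The result we prove is the main theorem of \cite{HO2}, in full.

\begin{thm*}[Hartmann--Orsoni]
Each $f\in A^2(D)$ satisfies
\begin{align}\label{Main}
\int_D|f|^2dA=\sum_{n=0}^{\infty}\frac{2^n}{(2n+1)!}&\int_0^{1/2}x^{2n+1}\Big(|f^{(n)}(x)|^2+|f^{(n)}(1-x)|^2\nonumber\\
&+|f^{(n)}(\tfrac12+i(\tfrac12-x))|^2+|f^{(n)}(\tfrac12+i(x-\tfrac12))|^2\Big)dx.
\end{align}
Conversely, let $f$ be a function on $(0,1)\cup(\frac12-\frac i2,\frac12+\frac i2)$ which is $\mathcal{C}^\infty$ on each of the two segments, with
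\begin{equation}\label{Compat}
i^n\frac{\partial^nf}{\partial x^n}(1/2)=\frac{\partial^nf}{\partial y^n}(1/2),\qquad n\ge0.
\end{equation}
If the series in \eqref{Main} converges, then $f$ has an extension in $A^2(D)$, and this extension satisfies \eqref{Main}.
\end{thm*}

In the converse, $f^{(n)}$ stands for $\partial_x^nf$ on the horizontal diagonal and for $i^{-n}\partial_y^nf$ on the vertical one. Condition \eqref{Compat} says that the two meanings agree at the center.

Our method has antecedents in potential theory. Gustafsson \cite{G} showed that integrals of harmonic functions over a convex polyhedron can be computed on a skeleton of lower dimension. Closest to our argument is a note of Petrov \cite{P}, who proved mean value identities for harmonic functions on a cube in terms of its diagonal set, and a finite expansion of Pizzetti type for polyharmonic functions. Lemma \ref{Second} below is a differential form of the integration by parts behind his identities, and \eqref{Finite} is an expansion of the same type, with a remainder. We remove this remainder by the device used in the usual proof of Bernstein's theorem on absolutely monotonic functions (see \cite[Chapter IV]{W} for that theorem). The series in the third step is the classical Cauchy--Kovalevskaya series for the Cauchy--Riemann equation. The contribution of this note is to show that these ideas together give the whole theorem. None of the results just cited is used in the proof.

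Section \ref{S2} contains steps 1 and 2. The extension from one diagonal is constructed in Section \ref{S3}, and the proof is completed in Section \ref{S4}.

We end with some notation. It is convenient to center the square at the origin, so we set $Q_r=\{x+iy:|x|+|y|<r\}$ and
$$
S_r(f)=\sum_{n=0}^{\infty}\frac{2^n}{(2n+1)!}\int_0^r(r-t)^{2n+1}\sum_{k=0}^3|f^{(n)}(i^kt)|^2dt.
$$
Throughout, $R=1/2$ and $\omega=(1+i)/2$. After translating by $-1/2$ and substituting $x=R-t$, formula \eqref{Main} becomes $\int_{Q_R}|f|^2dA=S_R(f)$.

\section{The Hartmann-Orsoni formula}\label{S2}

The geometry of the square enters the formula only through the following lemma.

\begin{lem}\label{Second}
Let $g\in\Hol(Q_R)$ and $I(r)=\int_{Q_r}|g|^2dA$. Then $I$ is smooth on $[0,R)$, $I(0)=I'(0)=0$, and
$$
I''(r)=2\int_{Q_r}|g'|^2dA+\sum_{k=0}^3|g(i^kr)|^2.
$$
\end{lem}

\begin{proof}
In the coordinates $z=s\omega+t\bar\omega$, the square $Q_r$ is $\{|s|<r,\ |t|<r\}$, its vertices $i^kr$ are the points $(\pm r,\pm r)$, and $dA=\frac12\,ds\,dt$. Put $u(s,t)=|g(z)|^2$. As $\omega$ and $\bar\omega$ are orthogonal and of length $1/\sqrt2$, we have $u_{ss}+u_{tt}=\frac12\Delta|g|^2=2|g'|^2$. Now $I(r)=\Phi(r,r)$, where
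$$
\Phi(a,b)=\frac12\int_{-a}^a\int_{-b}^bu\,dt\,ds .
$$
Thus $I$ is smooth and $I(r)=O(r^2)$ as $r\to0$. By the fundamental theorem of calculus,
$$
\Phi_{aa}=\frac12\int_{-a}^a\int_{-b}^bu_{ss}\,dt\,ds,\qquad
\Phi_{bb}=\frac12\int_{-a}^a\int_{-b}^bu_{tt}\,dt\,ds,\qquad
\Phi_{ab}=\frac12\sum_{\pm,\pm}u(\pm a,\pm b).
$$
The lemma follows from the chain rule $I''(r)=(\Phi_{aa}+\Phi_{bb}+2\Phi_{ab})(r,r)$.
\end{proof}

We now prove the formula for all holomorphic functions, square integrable or not.

\begin{prop}\label{Norm}
If $f\in\Hol(Q_R)$, then $\int_{Q_R}|f|^2dA=S_R(f)$ in $[0,+\infty]$.
\end{prop}

\begin{proof}
For $0\le r<R$, set
$$
I_n(r)=2^n\int_{Q_r}|f^{(n)}|^2dA,\qquad V_n(r)=2^n\sum_{k=0}^3|f^{(n)}(i^kr)|^2.
$$
Lemma \ref{Second} gives $I_n''=V_n+I_{n+1}$ and $I_n(0)=I_n'(0)=0$. Hence, for every $N\ge0$,
\begin{equation}\label{Finite}
I_0(r)=\sum_{n=0}^{N}\int_0^r\frac{(r-t)^{2n+1}}{(2n+1)!}V_n(t)\,dt
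+\underbrace{\int_0^r\frac{(r-t)^{2N+1}}{(2N+1)!}I_{N+1}(t)\,dt}_{E_N(r)}.
\end{equation}
Indeed, the case $N=0$ is $I_0(r)=\int_0^r(r-t)I_0''(t)\,dt$. Two integrations by parts give $E_N(r)=\int_0^r\frac{(r-t)^{2N+3}}{(2N+3)!}I_{N+1}''(t)\,dt$, which is the induction step.

All terms in \eqref{Finite} are nonnegative, so $0\le E_N\le I_0$ on $[0,R)$. Fix $r<\rho<R$. Since $r-t\le\frac r\rho(\rho-t)$ for $0\le t\le r$, we get
$$
E_N(r)\le\Big(\frac r\rho\Big)^{2N+1}E_N(\rho)\le\Big(\frac r\rho\Big)^{2N+1}I_0(\rho)\longrightarrow0,\qquad N\to\infty.
$$
Therefore $\int_{Q_r}|f|^2dA=S_r(f)$ for all $r<R$. The weights $\max(r-t,0)^{2n+1}$ increase with $r$, so we may let $r\uparrow R$ on both sides by monotone convergence.
\end{proof}

\section{Extending from one diagonal}\label{S3}

For $m\in\{\omega,\bar\omega\}$, consider the open parallelogram
$$
P_m=\{s+tm:\ s,t\in\R,\ |s|+|t|<R\}.
$$
Its vertices are the endpoints $\pm R$ of the horizontal diagonal and the midpoints $\pm Rm$ of two opposite sides of $Q_R$.

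\begin{prop}\label{Ext}
Let $h\in\mathcal{C}^\infty(-R,R)$ satisfy
\begin{equation}\label{Bound}
M:=\sup_{n\ge0}\frac{2^n}{(2n+1)!}\int_{-R}^R(R-|s|)^{2n+1}|h^{(n)}(s)|^2ds<\infty.
\end{equation}
Then, for $m\in\{\omega,\bar\omega\}$, a holomorphic extension of $h$ to $P_m$ is given by
$$
F(s+tm)=\sum_{n=0}^\infty h^{(n)}(s)\frac{(tm)^n}{n!}.
$$
\end{prop}

\begin{proof}
Fix $0<r<R$ and put $\delta=(R-r)/\sqrt2$. From \eqref{Bound} and the inequality $(2n+1)!=\prod_{k=1}^n2k(2k+1)\le4^n((n+1)!)^2$, we obtain
$$
\|h^{(n)}\|_{L^2(-r,r)}\le\sqrt{\frac{M}{R-r}}\;(n+1)!\,\delta^{-n}.
$$
The Cauchy--Schwarz inequality then gives a constant $C$, independent of $n$, such that
$$
\max_{[-r,r]}|h^{(n)}|\le\frac1{2r}\int_{-r}^r|h^{(n)}|\,ds+\int_{-r}^r|h^{(n+1)}|\,ds\le C\,(n+2)!\,\delta^{-n}.
$$
As $|tm|/\delta=|t|/(R-r)$, the series $F$ and
$$
G(s+tm)=\sum_{n=0}^\infty h^{(n+1)}(s)\frac{(tm)^n}{n!}
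$$
converge locally uniformly on $\{|s|<r,\ |t|<R-r\}$. When $r$ varies, these sets cover $\{|s|+|t|<R\}$. We may therefore differentiate termwise, and find that $F$ is $\mathcal{C}^1$ with $\partial_sF=G$ and $\partial_tF=mG$. This means that $dF=G\,dz$ for $z=s+tm$, so $F$ is holomorphic. Setting $t=0$ gives $F=h$ on $(-R,R)$.
\end{proof}

\section{Recovering the function from two diagonals}\label{S4}

It remains to put the pieces together. Here is the theorem of the introduction in centered coordinates.

\begin{thm}
Each $f\in A^2(Q_R)$ satisfies $\int_{Q_R}|f|^2dA=S_R(f)$. Conversely, let $f$ be a function on the diagonals of $Q_R$ such that $h_1(s)=f(s)$ and $h_i(s)=f(is)$ belong to $\mathcal{C}^\infty(-R,R)$, with $h_i^{(n)}(0)=i^nh_1^{(n)}(0)$ for all $n\ge0$. If $S_R(f)<\infty$, then $f$ has an extension in $A^2(Q_R)$, whose squared norm is $S_R(f)$.
\end{thm}

\begin{proof}
The first assertion is contained in Proposition \ref{Norm}.

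For the converse, $S_R(f)<\infty$ implies \eqref{Bound} for both $h_1$ and $h_i$. For $\zeta\in\{1,i\}$ and $m\in\{\omega,\bar\omega\}$, let $F_{\zeta,m}$ be the extension of $h_\zeta$ to $P_m$ given by Proposition \ref{Ext}. The function $z\mapsto F_{\zeta,m}(z/\zeta)$ is holomorphic on $\zeta P_m$ and equals $f$ on the diagonal $\zeta\cdot(-R,R)$. Its $n$-th derivative at $0$ is $\zeta^{-n}h_\zeta^{(n)}(0)=h_1^{(n)}(0)$, so these four functions have the same Taylor series at $0$. Any two of their domains intersect in a convex neighborhood of $0$. By the identity theorem, they define a single holomorphic extension $\tilde f$ of $f$ to
$$
U=P_\omega\cup P_{\bar\omega}\cup iP_\omega\cup iP_{\bar\omega}.
$$

We claim that $Q_R\subset U$. Both sets are invariant under $z\mapsto iz$ and $z\mapsto\bar z$, so it suffices to consider $z=x+iy\in Q_R$ with $0\le y\le x$. Then $z=(x-y)+2y\,\omega$ and $(x-y)+2y=x+y<R$, whence $z\in P_\omega$.

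Thus $\tilde f\in\Hol(Q_R)$, and Proposition \ref{Norm} gives $\int_{Q_R}|\tilde f|^2dA=S_R(\tilde f)=S_R(f)<\infty$.
\end{proof}

\noindent{\bf Remark:} The argument of Section \ref{S2} also gives a norm identity on any convex polygon $\Pi$ circumscribed about the unit circle, and so, up to similarity, on any triangle or rhombus. Let $v_j$ be the vertices in counterclockwise order, $\ell_j=\sqrt{|v_j|^2-1}$, and $\nu_j$ the outer unit normal to the side $[v_j,v_{j+1}]$. For $g\in\Hol(\Pi)$ and $0\le r<1$,
$$
I(r):=\int_{r\Pi}|g|^2dA=\sum_j\int_0^r\int_{-s\ell_j}^{s\ell_{j+1}}|g(\nu_j(s+it))|^2dt\,ds .
$$
Hence $I(0)=I'(0)=0$. Differentiating twice and using Green's formula, we find
$$
I''(r)=\int_{\partial(r\Pi)}\partial_\nu|g|^2\,|dz|+2\sum_j\ell_j|g(rv_j)|^2
=4\int_{r\Pi}|g'|^2dA+2\sum_j\ell_j|g(rv_j)|^2 .
$$
So for $f\in\Hol(\Pi)$, the functions $I_n(r)=4^n\int_{r\Pi}|f^{(n)}|^2dA$ and $V_n(r)=2\cdot4^n\sum_j\ell_j|f^{(n)}(rv_j)|^2$ again satisfy $I_n''=V_n+I_{n+1}$. The proof of Proposition \ref{Norm} then yields
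$$
\int_\Pi|f|^2dA=\sum_{n=0}^\infty\frac{2^{2n+1}}{(2n+1)!}\sum_j\ell_j\int_0^1(1-t)^{2n+1}|f^{(n)}(tv_j)|^2dt .
$$

\end{document}
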